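# The rarest subgraph determines the MMSE: sharp recovery thresholds without weak density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Pernice, Rajaraman and Zadik located the recovery thresholds of a graph $H$ planted in $G(n,p)$ to within a factor $1+o(1)$, assuming $|H|\gg v(H)\log v(H)$. We obtain this precision when merely $|H|\gg v(H)$, under a maximum-degree condition that holds for all of their graphs. The thresholds are given by a new formula, and theirs can be wrong in this range. We also treat broad classes of bounded-degree graphs, and show by examples that our two main hypotheses cannot be relaxed.

## 1. Introduction

We identify graphs with their edge sets. Write $v(S)$ and $c(S)$ for the numbers of vertices and components of $S$, ignoring isolated vertices. Let $H=H_n\subseteq K_n$ be nonempty, with
$$k=|H|,\qquad v=v(H),\qquad d=k/v,\qquad \Delta=\text{maximum degree of }H.$$
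Let $A$ be a uniformly random copy of $H$ in $K_n$. We observe the union $Y$ of $A$ and an independent $G(n,p)$, and set
$$\operatorname{MMSE}(p)=\tfrac1k\,\mathbb E\,\big\|\mathbf 1_A-\mathbb E[\mathbf 1_A\mid Y]\big\|_2^2 .$$
This is nondecreasing in $p$, because an observer can add noise.

Fix $q\in[0,1)$. Call a sequence $p^*$ a **sharp $q$-threshold** if, for every sequence $p\in(0,1]$,

- $\liminf p/p^*>1$ implies $\liminf \operatorname{MMSE}(p)\ge 1-q$, and
- $\limsup p/p^*<1$ implies $\limsup \operatorname{MMSE}(p)\le 1-q$.

### Previous results

The best general result we know is [1, Theorem 3.1]. If $H$ is *weakly dense*, meaning $d/\log v\to\infty$, then
$$\varphi_q=\min_{S\subseteq H,\ |S|\le qk}\ \ \max_{S\subsetneq J\subseteq H}\ n^{-\frac{v(J)-v(S)}{|J|-|S|}}$$
is a sharp $q$-threshold. The same paper computes $\varphi_q$ in polynomial time. For other graphs it determines only the order of magnitude of the threshold. Note that when $v\ge n^{\varepsilon}$, weak density forces $\varphi_q\to1$.

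Mossel, Niles-Weed, Sohn, Sun and Zadik [2] had characterized the all-or-nothing phenomenon for weakly dense "delocalized" graphs. They also treated certain small sparse graphs, and more general graphs at the coarser scale $p^{1\pm\varepsilon}$. Hou and Liu [3] extend results at that coarser scale to weighted models. Huleihel [4] studies exact and almost exact recovery at constant edge probabilities. There are finer results for particular families, such as factors and hypergraph matchings [5, 6]. The recently announced proof of the second Kahn–Kalai conjecture [7] concerns containment, and has a logarithmic loss.

### New results

Let $N(S)$ be the number of copies of $S$ in $K_n$, with $N(\emptyset)=1$. Call $S\subseteq H$ **rarest at $p$** if it minimizes the expected count $N(S)p^{|S|}$. Define
$$p_q=\min_{S\subseteq H,\ |S|\le qk}\ \ \max_{J\subseteq H,\ |J|>qk}\ \left(\frac{N(S)}{N(J)}\right)^{1/(|J|-|S|)} .$$
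This is the value of $p$ at which the size of the rarest subgraph crosses $qk$.

**Theorem 1 (main theorem).** *Suppose that*
$$d\to\infty\qquad\text{and}\qquad \log\Delta=o(d+\log n).\tag{1}$$
*Then $p_q$ is a sharp $q$-threshold for every fixed $q\in[0,1)$. Moreover, for every $p=n^{-o(1)}$,*
$$D_{\rm KL}\big(Y\,\big\|\,G(n,p)\big)=-\log\min_{S\subseteq H}N(S)p^{|S|}+o(k).\tag{2}$$

Condition (1) holds for every weakly dense graph and for every regular graph of growing degree. It also holds whenever $\Delta=n^{o(1)}$ and $d\to\infty$, however slowly. Spanning graphs are allowed.

The next theorem extends the range of the efficiently computable formula $\varphi_q$. Part (a) strictly contains the result of [1] quoted above.

**Theorem 2.** *Fix $q\in[0,1)$.*

*(a) If $d/(\log\Delta+\sqrt{\log v})\to\infty$, then $\varphi_q$ is a sharp $q$-threshold.*

*(b) If $d\to\infty$ and $\Delta=n^{o(1)}$, then for every fixed $\varepsilon\in(0,1)$,*
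$$\operatorname{MMSE}(\varphi_q^{1+\varepsilon})-o(1)\le 1-q\le \operatorname{MMSE}(\varphi_q^{1-\varepsilon})+o(1).$$

When $\varphi_q\to1$, part (b) locates the critical value of $1-p$ to within a factor $1+o(1)$.

**Theorem 3 (bounded density).** *Suppose $k\to\infty$, $\Delta=n^{o(1)}$ and $v=n^{\beta+o(1)}$, where $\beta\in[0,1]$. Fix $q\in(0,1)$. Then $p_q$ is a sharp $q$-threshold in each of the following cases.*

*(a) $p_q=n^{-\alpha+o(1)}$ with $\alpha\notin\mathbb Q+\beta\mathbb Q$.*

*(b) $H$ is connected and $r$-regular with $r$ fixed, and for some $L_n\to\infty$, more than $\beta r$ edges leave each connected vertex set $C$ with $2\le|C|\le L_n$.*

Case (b) covers all connected regular graphs of fixed degree with $v\to\infty$ and $v=n^{o(1)}$. For every $\beta$, it covers the $j$th powers of cycles and the tori $(\mathbb Z/m\mathbb Z)^j$ for fixed $j\ge2$. It also covers connected regular graphs of fixed degree at least $3$ and growing girth.

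**Theorem 4 (every graph).** *Assume only that $k\to\infty$, and fix $q\in(0,1)$. If $\limsup p/p_q<1$, then $\limsup\operatorname{MMSE}(p)<1$. If $\liminf p/p_q>1$, then $\liminf\operatorname{MMSE}(p)>0$.*

Consequently, if any such sequence $H$ has an all-or-nothing transition at some $p^*$ bounded away from $1$, then $p^*\sim p_q$ for all $q\in(0,1)$.

Section 7 shows that neither condition in (1) can be relaxed to a bound with a fixed constant. The same holds for each of the two terms in Theorem 2(a). We do not claim that $p_q$ is computable in polynomial time in general.

**Method.** Revealing a subgraph, as in [1], bounds the KL divergence from below. The second moment, as in [2], bounds it from above. We show that the gap is at most about twice the logarithm of the number of nearly optimal subgraphs. The main work is to prove that this number is $e^{o(k)}$. A derivative identity then converts the estimate into one for the MMSE.

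## 2. From divergence to MMSE

Logarithms are natural. Put $p=e^{-t}$ and $\lambda=\log n$. Let $D(t)$ be the divergence in (2), and define
$$\Psi(t)=\max_{S\subseteq H}\{t|S|-\log N(S)\},\qquad \Psi_0(t)=\max_{S\subseteq H}\{t|S|-\lambda v(S)\}.$$
Since $N(S)\le n^{v(S)}$, we have $0\le\Psi_0\le\Psi$. For an edge $x$ of $K_n$, put $m_x=\mathbb P(x\in A\mid Y)$. The overlap
$$\operatorname{ov}(t)=\sum_x\mathbb E\,m_x^2=k\big(1-\operatorname{MMSE}(e^{-t})\big)$$
is nondecreasing in $t$.

The next lemma is a two-sided form of the I–MMSE inequality in [2, Lemma 5.9].

**Lemma 5.** *Let $A$ be any random $k$-subset of a finite set, observed in union with independent Bernoulli$(e^{-t})$ noise. With the analogous notation, $I(A;Y)=kt-D(t)$, and for $t>0$,*
$$\tfrac12\operatorname{ov}(t)\le D'(t)\le\operatorname{ov}(t),\qquad k-D'(t)\le k\sqrt{\operatorname{MMSE}(e^{-t})}.$$

*Proof.* Let $Z(y)=\mathbb P(A\subseteq y)$, which does not depend on $p$. Relative to pure noise, the law of $Y$ given $A$ has density $p^{-k}\mathbf 1\{A\subseteq y\}$. So the law of $Y$ has density $p^{-k}Z(y)$. Hence
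$$I(A;Y)=-\mathbb E\log Z(Y),\qquad D(t)=kt+\mathbb E\log Z(Y).$$
Bayes' rule gives $1-m_x=Z(Y\setminus\{x\})/Z(Y)$. Condition on $A$ and differentiate in each noise coordinate:
$$p\frac{d}{dp}\mathbb E\log Z(Y)=\sum_x\mathbb E\Big[\mathbf 1\{x\in Y\setminus A\}\log\frac1{1-m_x}\Big]=\sum_x\mathbb E\Big[(1-m_x)\log\frac1{1-m_x}\Big].$$
Here $0\log 0=0$. The left side equals $k-D'(t)$. As $\sum_xm_x=k$, we get $D'(t)=\sum_x\mathbb E\,\chi(m_x)$, where
$$\chi(m)=m+(1-m)\log(1-m)=\sum_{j\ge2}\frac{m^j}{j(j-1)}\in[m^2/2,\ m^2].$$
The last claim follows from $-(1-m)\log(1-m)\le m\sqrt{1-m}$ and Cauchy–Schwarz. ∎

**Lemma 6.** *Let $S\subseteq H$ and $s\ge0$, and put $g=D(s)-s|S|+\log N(S)$. Then $g\ge0$, so $D\ge\Psi$. Moreover,*
$$\operatorname{ov}(s+h)\ge|S|-g/h\quad(h>0),\qquad \operatorname{ov}(s-h)\le|S|+2g/h\quad(0<h\le s).$$

*Proof.* Write $A=\sigma(H)$ for a uniform permutation $\sigma$ of $[n]$, and let $W=\sigma(S)$. Given $W$, the pair $(A\setminus W,\,Y\setminus W)$ is a model as in Lemma 5, with ground set $K_n\setminus W$ and $k-|S|$ planted elements. Let $D_W\ge0$ and $\operatorname{ov}_W$ be its divergence and overlap, averaged over $W$.

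The entropy of $W$ is $\log N(S)$. Therefore, at $t=s$,
$$ks-D(s)=I(A;Y)\le\log N(S)+I(A;Y\mid W)=\log N(S)+(k-|S|)s-D_W(s).$$
Thus $0\le D_W(s)\le g$.

By Lemma 5 and monotonicity, $D_W(s)\ge\frac h2\operatorname{ov}_W(s-h)$. By conditional Jensen, $\operatorname{ov}\le|S|+\operatorname{ov}_W$. Together these give the upper bound on $\operatorname{ov}(s-h)$.

For the lower bound, use Lemma 5 and $D\ge\Psi$:
$$h\operatorname{ov}(s+h)\ge D(s+h)-D(s)\ge(s+h)|S|-\log N(S)-D(s)=h|S|-g.\qquad∎$$

Write $t_q=\log(1/p_q)$ and $s_q=\log(1/\varphi_q)$.

**Lemma 7.** *The maximum defining $\Psi(t_q)$ is attained both by a set of size at most $qk$ and by a set of size greater than $qk$. The same holds for $\Psi_0(s_q)$. Also*
$$0\le t_q\le\frac{\lambda}{(1-q)d},\qquad \frac{2\lambda}\Delta\le s_q\le\frac{\lambda}{(1-q)d}.$$

*Proof.* Let $a(S)$ denote either $\log N(S)$ or $\lambda v(S)$, and put
$$\tau=\max_{|S|\le qk}\ \min_{|J|>qk}\frac{a(J)-a(S)}{|J|-|S|}.\tag{3}$$
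The inequality
$$\max_{|S|\le qk}\{t|S|-a(S)\}\ge\max_{|J|>qk}\{t|J|-a(J)\}$$
holds exactly when $t\le\tau$. By continuity it is an equality at $t=\tau$. So $\theta(S)=\tau|S|-a(S)$ has maximizers $S_0,J_0$ with $|S_0|\le qk<|J_0|$.

For $a=\log N$ we have $\tau=t_q$ by definition. For $a=\lambda v(\cdot)$ we check that $\tau=s_q$. First, $\theta(J)\le\theta(S_0)$ for all $J\supsetneq S_0$, so $s_q\ge\tau$. Conversely, let $|S|\le qk$. Then $S\cup J_0\supsetneq S$, and submodularity of $v(\cdot)$ gives
$$\theta(S\cup J_0)-\theta(S)\ge\theta(J_0)-\theta(S\cap J_0)\ge0.$$
Hence $s_q\le\tau$.

The numerical bounds follow by taking $S=\emptyset$ or $J=H$ in (3). ∎

The same two choices in (3) give a criterion that we use later. Suppose $\log N(S)\ge\mu|S|-\eta k$ for all $S\subseteq H$, and $\log N(H)\le(\mu+\eta)k$. Then for $q\in(0,1)$,
$$\mu-\eta/q\le t_q\le\mu+2\eta/(1-q).\tag{4}$$

Applying Lemma 6 to the maximizers in Lemma 7 gives the following.

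**Corollary 8.** *Let $(s,G)$ be either $(t_q,\ D(t_q)-\Psi(t_q))$ or $(s_q,\ D(s_q)-\Psi_0(s_q))$. Then*
$$\operatorname{MMSE}(e^{-s-h})\le1-q+\frac G{hk}\quad(h>0),$$
$$\operatorname{MMSE}(e^{-s+h})\ge1-q-\frac{2G}{hk}\quad(0<h\le s).$$
*In particular, if $G=o(k)$, then $e^{-s}$ is a sharp $q$-threshold.*

## 3. Reduction to counting nearly optimal subgraphs

For $S\subseteq H$, let $\pi(S)=\mathbb P(S\subseteq A)$, and let $M(S)\le2^k$ be the number of copies of $S$ in $H$. Then
$$\pi(S)=\frac{M(S)}{N(S)}\le v^{c(S)}\Big(\frac{e\Delta}n\Big)^{v(S)}.\tag{5}$$
Indeed, $\pi(S)$ is the probability that a random injection of the vertices of $S$ into $[n]$ embeds $S$ in $H$. There are at least $(n/e)^{v(S)}$ injections. Embedding along a spanning forest shows that there are at most $v^{c(S)}\Delta^{v(S)}$ embeddings.

Let $A'$ be an independent copy of $A$. By Jensen's inequality and symmetry,
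$$e^{D(t)}\le\mathbb E\big[p^{-k}Z(Y)\big]=\mathbb E\,e^{t|A\cap A'|}=\sum_{S\subseteq H}\pi(S)(e^t-1)^{|S|}.\tag{6}$$
Define
$$f(S)=t|S|+\log\pi(S),\qquad \mathcal N(t)=\{S\subseteq H: f(S)\ge\Psi(t)-k\}.$$

**Lemma 9.** *For every $H$ and $t\ge0$,*
$$0\le D(t)-\Psi(t)\le\min\big\{2k,\ \log\big(1+|\mathcal N(t)|^2\big)\big\}.$$

*Proof.* The lower bound is in Lemma 6. By (6), $e^{D}\le\sum_Se^{f(S)}$, and by (5), $e^{f(S)}\le M(S)e^{\Psi}$. Hence $e^D\le4^ke^\Psi$.

For the other bound, the sets outside $\mathcal N$ contribute at most $2^ke^{\Psi-k}\le e^\Psi$ to the sum. If $S\in\mathcal N$, then every copy of $S$ in $H$ lies in $\mathcal N$, so $M(S)\le|\mathcal N|$. Thus the sets in $\mathcal N$ contribute at most $|\mathcal N|^2e^\Psi$. ∎

We will often use that $v\le2k$, and that a set of size $O(k)$ has $e^{o(k)}$ subsets of size $o(k)$.

## 4. Growing density: Theorems 1 and 2

For $t>0$ set
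$$j_0=\frac\lambda{5t},\qquad \kappa=2+3\log\Delta+\frac{2\log v}{j_0}=2+3\log\Delta+\frac{10\,t\log v}{\lambda}.$$
A *cluster* is a vertex set $C$ with $|C|\ge2$ that induces a connected subgraph $H[C]$. Call it *small* if $|C|\le j_0$, and *large* otherwise.

There are at most $v\Delta^{2j}$ clusters of size $j$, since each is the vertex set of a walk of length $2(j-1)$. A small cluster satisfies
$$t|H[C]|\le t|C|^2/2\le\lambda|C|/10.\tag{7}$$

**Lemma 10.** *If $e\Delta^3\le n^{1/10}$ and $0<t\le\lambda/100$, then $\kappa\le\lambda/2$ and*
$$D(t)\le\Psi_0(t)+\frac{7\kappa tk}\lambda+4kn^{-3/5}.$$

*Proof.* The hypotheses give $\lambda\ge10$ and $\kappa\le1+\lambda/5\le\lambda/2$.

Group the sets $S$ in (6) according to the vertex sets of their components. Use (5) and the identity $\sum_{T\subseteq H[C]}(e^t-1)^{|T|}=e^{t|H[C]|}$. This gives
$$e^{D(t)}\le\sum_{\mathcal C}\prod_{C\in\mathcal C}w(C),\qquad w(C)=v\Big(\frac{e\Delta}n\Big)^{|C|}e^{t|H[C]|},$$
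where $\mathcal C$ ranges over families of disjoint clusters. The sum is at most $\Sigma_{\rm small}\Sigma_{\rm large}$, where the two factors are the same sum restricted to families of small clusters and of large clusters.

*Small clusters.* By (7),
$$\log\Sigma_{\rm small}\le\sum_{C\text{ small}}w(C)\le v^2\sum_{j\ge2}\big(e\Delta^3n^{-9/10}\big)^j\le2v^2n^{-8/5}\le4kn^{-3/5}.$$

*Large clusters.* Write
$$w(C)=e^{t|H[C]|-(\lambda-\kappa)|C|}\,w'(C),\qquad w'(C)=v\big(\Delta e^{1-\kappa}\big)^{|C|}.$$
Disjoint clusters with union $U$ together span at most $|H[U]|$ edges. Therefore
$$\log\Sigma_{\rm large}\le\max_U\big\{t|H[U]|-(\lambda-\kappa)|U|\big\}+\sum_{C\text{ large}}w'(C).$$
The maximum is nonnegative, so a maximizer has $|U|\le2tk/\lambda$. Hence the maximum is at most $\Psi_0(t)+2\kappa tk/\lambda$. By the choice of $\kappa$,
$$\sum_{C\text{ large}}w'(C)\le\sum_{j>j_0}v^2e^{-j}v^{-2j/j_0}\le2e^{-j_0}\le\frac2{j_0}=\frac{10t}\lambda\le\frac{5\kappa tk}\lambda.\qquad∎$$

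For large $t$, the difference $D-\Psi_0$ can be much larger than $k$. In that range we count $\mathcal N(t)$ instead, by showing that its members are close to induced subgraphs on $o(k)$ vertices.

**Lemma 11.** *If $\Delta=n^{o(1)}$, $t\to\infty$ and $t=o(\lambda)$, then $|\mathcal N(t)|=e^{o(k)}$.*

*Proof.* Here $\kappa=o(\lambda)$, and the hypotheses of Lemma 10 hold for large $n$.

Take $S\subseteq H$. Let $S'$ be the union of its small components, and let $U$ be the set of vertices in its large components. A component $T$ with $j$ vertices contributes the factor $v(e\Delta/n)^j$ to (5).

- If $T$ is large, this factor is at most $e^{-(\lambda-\kappa)j}$.
- If $T$ is small, then $v\le n^{j/2}$ and (7) show that it is at most $n^{-2j/5}\le e^{-4t|T|}$.

Now $S\setminus S'\subseteq H[U]$, and $S'$ is disjoint from $H[U]$. So
$$\begin{aligned}f(S)&\le t|S\setminus S'|-(\lambda-\kappa)|U|-3t|S'|\\ &\le t|H[U]|-(\lambda-\kappa)|U|-t\,|S\triangle H[U]|.\end{aligned}\tag{8}$$

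Suppose $S\in\mathcal N(t)$, so that $f(S)\ge\Psi_0(t)-k\ge-k$. Then (8) gives $(\lambda-\kappa)|U|\le(t+1)k$, whence $|U|\le4tk/\lambda=o(k)$. Since $t|H[U]|-\lambda|U|\le\Psi_0(t)$, it also gives
$$|S\triangle H[U]|\le\frac{k+\kappa|U|}t\le\frac kt+\frac{4\kappa k}\lambda=o(k).$$
Both bounds are uniform in $S$. The sets $U$ and $S\triangle H[U]$ determine $S$, so there are $e^{o(k)}$ possibilities. ∎

**Proof of Theorem 1.** By Lemma 7, $t_q=o(\lambda)$. By Corollary 8 it therefore suffices to prove (2), which says that $D(t)-\Psi(t)=o(k)$ whenever $t=o(\lambda)$. This is trivial at $t=0$. Passing to subsequences, we may assume that $d/\lambda\to\infty$ or $d=O(\lambda)$.

If $d/\lambda\to\infty$, then taking $S=H$ in the definition of $\Psi_0$ gives
$$D(t)\le kt\le\Psi_0(t)+\lambda v=\Psi_0(t)+o(k).\tag{9}$$

If $d=O(\lambda)$, then (1) gives $\Delta=n^{o(1)}$, and so $\kappa=o(\lambda)$. Pass to a further subsequence on which $t$ is bounded or $t\to\infty$. In the first case apply Lemma 10. In the second apply Lemmas 9 and 11, noting that $k\to\infty$. ∎

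**Proof of Theorem 2.** In both parts $d\to\infty$, so $s_q=O(\lambda/d)=o(\lambda)$. When $\Delta=n^{o(1)}$, Lemma 10 gives
$$\frac{D(s_q)-\Psi_0(s_q)}k=O\Big(\frac{s_q(1+\log\Delta)}\lambda+\frac{s_q^2\log v}{\lambda^2}+n^{-3/5}\Big).\tag{10}$$

(a) Pass to subsequences as before. If $d/\lambda\to\infty$, use (9). If $d=O(\lambda)$, then $\Delta=n^{o(1)}$, and the right side of (10) is
$$O\Big(\frac{1+\log\Delta}d+\frac{\log v}{d^2}+n^{-3/5}\Big)=o(1).$$
In both cases Corollary 8 applies.

(b) Since $s_q\ge2\lambda/\Delta\ge n^{-o(1)}$, the right side of (10) is $o(s_q)$. Apply Corollary 8 with $h=\varepsilon s_q$. ∎

## 5. Bounded density: Theorem 3

In this section $k\to\infty$, $\Delta=n^{o(1)}$ and $v=n^{\beta+o(1)}$. Define
$$\rho(S)=v(S)-\beta c(S).$$
This is a convex combination of $v(S)$ and the graphic matroid rank $v(S)-c(S)$. It is therefore submodular.

**Lemma 12.** *Uniformly over $S\subseteq H$, both $-\log\pi(S)$ and $\log N(S)$ equal $\lambda\rho(S)+o(k\lambda)$.*

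*Proof.* By (5), $\log N(S)\ge-\log\pi(S)\ge\lambda\rho(S)-o(k\lambda)$.

For the upper bound, fix $L$. Let $c'\ge c(S)-v/L$ be the number of components of $S$ with at most $L$ vertices. They fall into at most $T_L$ isomorphism types, where $T_L$ depends only on $L$. Permuting isomorphic components gives
$$|\operatorname{Aut}S|\ge\frac{c'!}{T_L^{c'}}\ge v^{c'}(eT_L)^{-v},$$
where we used $v^{c'}/c'!\le e^v$. Since $N(S)\le n^{v(S)}/|\operatorname{Aut}S|$,
$$\log N(S)\le\lambda v(S)-c(S)\log v+\lambda v/L+O_L(v).$$
Let $n\to\infty$, and then $L\to\infty$. ∎

Suppose $t=(\alpha+o(1))\lambda$, and put $\ell(S)=\rho(S)-\alpha|S|$. By Lemma 12, $f(S)=-\lambda\ell(S)+o(k\lambda)$ and $\Psi(t)=-\lambda\min\ell+o(k\lambda)$. Hence
$$\mathcal N(t)\subseteq\{S:\ell(S)\le\min\ell+o(k)\}.\tag{11}$$

So we must count the near-minimizers of a submodular function. Recall that a set family *shatters* $X$ if every subset of $X$ is the intersection of $X$ with a member of the family. The nested choice of minimizers in the next proof follows an idea of Topkis [8].

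**Lemma 13.** *Let $\ell$ be submodular on the subsets of a $k$-set. Suppose that $|\ell(T)-\ell(S)|\ge\gamma>0$ whenever $S\subsetneq T$ and $|T\setminus S|\le L$. If the family $\{S:\ell(S)\le\min\ell+B\}$ shatters $X$, then*
$$|X|\le k/L+2B/\gamma.$$

*Proof.* We may assume $\min\ell=0$. For $R\subseteq X$ define
$$\bar\ell(R)=\min\{\ell(S):S\cap X=R\}\in[0,B].$$
If $S$ and $S'$ attain $\bar\ell(R)$ and $\bar\ell(R')$, then
$$\bar\ell(R\cup R')+\bar\ell(R\cap R')\le\ell(S\cup S')+\ell(S\cap S')\le\bar\ell(R)+\bar\ell(R').$$
So $\bar\ell$ is submodular. If $R\subseteq R'$, equality holds throughout, and so $S\cup S'$ attains $\bar\ell(R')$.

Let $R^*$ *maximize* $\bar\ell$. Take a maximal chain $\emptyset=R_0\subsetneq\dots\subsetneq R_{|X|}=X$ through $R^*$. By submodularity:

- a step that adds $x\in R^*$ changes $\bar\ell$ by at least $\bar\ell(R^*)-\bar\ell(R^*\setminus\{x\})\ge0$;
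- a step that adds $x\notin R^*$ changes $\bar\ell$ by at most $\bar\ell(R^*\cup\{x\})-\bar\ell(R^*)\le0$.

Thus $\bar\ell$ rises and then falls along the chain, and its total variation is at most $2B$.

By the first paragraph, we can choose $S_0\subsetneq\dots\subsetneq S_{|X|}$ with $S_i$ attaining $\bar\ell(R_i)$. At most $k/L$ steps of this chain add more than $L$ elements. Every other step changes $\ell$ by at least $\gamma$ in absolute value, so there are at most $2B/\gamma$ such steps. ∎

**Proof of Theorem 3.** By Lemma 9 and Corollary 8, it suffices to show that $|\mathcal N(t_q)|=e^{o(k)}$.

(a) Fix $L$. If $S\subsetneq T$ and $|T\setminus S|\le L$, then $\ell(T)-\ell(S)=a-\beta c-\alpha b$ for integers with $|a|,|c|\le2L$ and $1\le b\le L$. These finitely many numbers are nonzero, because $\alpha\notin\mathbb Q+\beta\mathbb Q$. So Lemma 13 applies with some $\gamma>0$ independent of $n$.

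By (11), every set shattered by $\mathcal N(t_q)$ has size at most $(1/L+o(1))k$. The Sauer–Shelah lemma [9] states that a family of subsets of a $k$-set that shatters no set of size greater than $m$ has at most $\sum_{i\le m}\binom ki$ members. As $L$ is arbitrary, $|\mathcal N(t_q)|=e^{o(k)}$.

(b) Take $\alpha=2/r$. For a component of $S$ with vertex set $C$, let $b_C=\sum_{u\in C}(r-\deg_Su)$. Then
$$r\,\ell(S)=\sum_C(b_C-\beta r).$$
The integer $b_C$ is at least the number of edges of $H$ leaving $C$. So if $|C|\le L_n$, then $b_C-\beta r\ge\gamma b_C$, where $\gamma=1-\beta r/(\lfloor\beta r\rfloor+1)>0$. There are at most $v/L_n$ other components. Hence
$$r\,\ell(S)\ge\gamma\sum_Cb_C-rv/L_n.\tag{12}$$
In particular $\ell\ge-o(k)$, while $\ell(H)=-\beta$. Lemma 12 and (4) now give $t_q=(\alpha+o(1))\lambda$.

Since $\min\ell\le0$, (11) and (12) show that every $S\in\mathcal N(t_q)$ has only $o(k)$ vertices $u$ with $0<\deg_Su<r$. At any other vertex, $S$ contains all of the incident edges or none. As $H$ is connected, $S$ is determined by the exceptional vertices, the edges of $S$ at those vertices, and one further bit. This leaves $e^{o(k)}$ possibilities. ∎

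## 6. Every graph: Theorem 4

Write $G=D-\Psi\in[0,2k]$. Every $S\in\mathcal N(s)$ satisfies $s|S|-\log N(S)\ge\Psi(s)-2k$. Hence
$$\Psi(t_q)\ge\Psi(s)-2k+(t_q-s)|S|.\tag{13}$$
Fix $h>0$ and put $\delta=h\min(q,1-q)/2$. By Lemma 9, there is a constant $L$ such that, for large $n$, we have $G(s)\le\delta k$ in either of these situations:

- all members of $\mathcal N(s)$ have size at most $4k/L$;
- all members of $\mathcal N(s)$ have size at least $k-4k/L$.

*Below $p_q$.* Let $s=\max(0,t_q-L)$ and $X=\Psi(t_q)-\Psi(s)\ge0$. We claim that $G(s)\le X+\delta k$. This is clear if $s=0$ or $X\ge2k$. Otherwise (13) gives $|S|\le4k/L$ for all $S\in\mathcal N(s)$, and the claim follows.

By Lemma 7, $\Psi(t_q+h)\ge\Psi(t_q)+qhk$. So, by Lemma 5,
$$(L+h)\operatorname{ov}(t_q+h)\ge D(t_q+h)-D(s)\ge qhk+X-G(s)\ge\delta k.$$
Thus $\operatorname{MMSE}(e^{-h}p_q)\le1-\delta/(L+h)$.

*Above $p_q$.* Assume $h\le t_q$. Let $s=t_q+L$ and $X=kL-\Psi(s)+\Psi(t_q)\ge0$. Again $G(s)\le X+\delta k$: either $X\ge2k$, or (13) gives $k-|S|\le4k/L$ for all $S\in\mathcal N(s)$.

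By Lemma 7, $\Psi(t_q-h)\ge\Psi(t_q)-qhk$. So
$$D(s)-D(t_q-h)\le kL-X+G(s)+qhk\le k(L+h)-\delta k.$$
The last inequality of Lemma 5 and monotonicity give $\operatorname{MMSE}(e^hp_q)\ge\delta^2/(L+h)^2$. ∎

## 7. Examples, and sharpness of the hypotheses

Throughout this section $q\in(0,1)$. The first two examples satisfy (1) and have an all-or-nothing transition. They are balanced, meaning $|S|\le d\,v(S)$ for all $S\subseteq H$, so $\varphi_q=n^{-1/d}$.

### Clique factors: the term $\sqrt{\log v}$ in Theorem 2(a)

Let $H$ consist of $n/r$ disjoint copies of $K_r$, where $r\mid n$ and $r\to\infty$. Every $S\subseteq H$ satisfies $|S|\le\frac r2(v(S)-c(S))$. So (5) gives $N(S)\ge n^{2|S|/r}(er)^{-n}$. Also $N(H)\le n^{n-n/r}=n^{2k/r}$. By (4),
$$p_q\sim n^{-2/r},\qquad\text{whereas}\qquad\varphi_q=n^{-2/(r-1)}.$$
If $r\sim C\sqrt{\log n}$, the ratio tends to $e^{2/C^2}>1$. So $\varphi_q$ is not sharp, although $d\gg\log\Delta$.

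### Complete bipartite graphs: the term $\log\Delta$ in Theorem 2(a)

Let $H=K_{a,m}$, with $a\to\infty$ and $a\le m=n^{o(1)}$. Then
$$N(S)\ge\binom n{v(S)}\ge(n/v)^{|S|/d},\qquad N(H)\le(2en/v)^v.$$
By (4), $p_q\sim(v/n)^{1/d}$. If $a\sim C\log m$, then $p_q/\varphi_q\to e^{1/C}>1$. So $\varphi_q$ is not sharp, although $d\gg\sqrt{\log v}$.

### Theorem 1 fails for arbitrarily large constant $d$

Fix $r\ge3$ and $m$. Let $H$ be $m$ disjoint copies of $K_r$, and choose $p$ so that $\binom nrp^{\binom r2}=m/10$.

By the classical Poisson limit for clique counts [10, Chapter 3], the number of $r$-cliques in the noise converges in law to $\xi\sim\operatorname{Poisson}(m/10)$. A first moment bound shows that, with high probability, these and the planted cliques are the only $r$-cliques of $Y$ and are pairwise vertex-disjoint. The posterior is then uniform over $m$-subsets of them. Hence $\operatorname{MMSE}(p)\to\mathbb E[\xi/(m+\xi)]$.

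Now let $p'=2^{1/\binom r2}p$. At $p'$, the expected count of $j$ disjoint cliques tends to $(m/5)^j/j!$. This sequence is log-concave and is less than $1$ at $j=m$, so over $0\le j\le m$ it is uniquely minimized at $j=m$. The expected count of every other subgraph of $H$ diverges. So $H$ is rarest at $p'$, and $p_q\ge p'$ for all $q$.

Letting $m\to\infty$ slowly enough, we get $\operatorname{MMSE}(p)\to1/11$ and $\limsup p/p_q<1$. Hence $p_q$ is not sharp for $q>10/11$. Here $d=(r-1)/2$ and $\Delta=r-1$.

### Theorem 1 fails if one assumes only $d\to\infty$ and $\Delta\le n^\varepsilon$

Fix $\varepsilon\in(0,1)$, and put $a=\lceil\log_2n\rceil$ and $b=\lfloor\varepsilon\log_2n\rfloor$. The graph $H$ has three kinds of vertices:

- $a$ common hubs;
- hubs $(i,0)$ and $(i,1)$ for each $i\in[b]$;
- an outer vertex for each $z\in\{0,1\}^b$.

Join each $z$ to all common hubs and to $(i,z_i)$ for every $i$. Then $k=2^b(a+b)$, $d\asymp\log n$, and $\Delta\le n^\varepsilon$ for large $n$.

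*The threshold $p_q$ is at least $1/4-o(1)$.* Let $S\subseteq H$ omit $j$ edges. A copy $\sigma(H)$ is determined by the following data:

- the copy $\sigma(S)$ and the images of all hubs;
- the images of the at most $j/a$ outer vertices that are isolated in $S$, with at most $n^{j/a}\le2^j$ choices;
- one bit for each omitted edge at a hub $(i,\cdot)$.

Hence $N(H)\le N(S)\,n^{a+2b}\,4^j$. Taking $J=H$ in (3) gives $t_q\le\log4+o(1)$.

*The MMSE is bounded below at every constant $p$.* Write $A=\sigma(H)$ and fix an edge $x$ of $K_n$. Suppose that $x$ joins $\sigma(z)$ to $\sigma(i,0)$ or $\sigma(i,1)$, for some $z$ and $i$. Let $z'$ be $z$ with its $i$th bit flipped, and let $\sigma'$ be $\sigma$ with the images of $z$ and $z'$ exchanged. Let $\mathcal E_x$ be the event that $x$ has this form and $\sigma'(H)\subseteq Y$.

The map $(\sigma,Y)\mapsto(\sigma',Y)$ is a probability-preserving involution of $\mathcal E_x$ that flips $\mathbf 1\{x\in A\}$. Therefore
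$$\mathbb E\big(\mathbf 1\{x\in A\}-m_x\big)^2\ge\mathbb P(\mathcal E_x)/4.$$
Since $|\sigma'(H)\setminus\sigma(H)|=2$, we have $\sum_x\mathbb P(\mathcal E_x)=2b\,2^bp^2$. Thus
$$\operatorname{MMSE}(p)\ge\frac{b\,p^2}{2(a+b)}.$$
At $p=1/5$ this is bounded away from $0$. So $p_q$ is not a sharp $q$-threshold for $q$ close to $1$.
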